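\documentclass[oneside,reqno,11pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\title[]{Guaranteed-Quality Agglomeration Hierarchies for Arbitrary Shape-Regular Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polytopal discretisations and their multigrid solvers are analysed under shape assumptions on the agglomerated cells, but the algorithms that produce these cells come with no guarantee of shape. We give an algorithm with such a guarantee. Its input is a shape-regular simplicial mesh with $N$ cells, in any dimension, with arbitrary grading and no refinement history. In $O(N\log N)$ operations it returns a nested hierarchy in which every agglomerate is a John domain with Ahlfors regular boundary, has boundedly many neighbours and children, and is comparable in size to its neighbours. All constants are independent of $N$, the grading, the level and the coarsening ratio $H/h$. The Poincar\'e, trace, inverse and approximation inequalities therefore hold uniformly over the hierarchy. On a Lipschitz domain the hierarchy ends with a single cell. On any domain with a thick complement it can be continued, up to a constant factor, to the largest scale at which a well-shaped agglomerated mesh exists. As an application, we remove the shape hypothesis from a recent auxiliary space preconditioner with a discontinuous Galerkin coarse space.
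\end{abstract}

\maketitle

\section{Introduction}

Agglomeration derives a sequence of coarse meshes from one fine mesh by merging cells. It underlies element-based algebraic multigrid \cite{JV}, coarse polytopal discretisations on complicated domains \cite{Bassi,CDGH}, and geometric multigrid for discontinuous Galerkin (DG) and hybrid high-order methods \cite{AHHSV,BMhho}. Badia and Manyer \cite{BM} have recently shown how to place a conforming finite element method on top of such a hierarchy.

The theory of these methods takes the quality of the agglomerates for granted. They are assumed to be star-shaped with respect to a ball in \cite{BM,BMhho}, and to satisfy Poincar\'e inequalities and surface area bounds in \cite{PFH}. In practice they come from graph partitioners \cite{KK}, spatial trees \cite{FCH}, clustering \cite{BM} or neural networks \cite{ACM}, none of which is known to deliver these properties. The experiments of \cite{BM} show that a single poor level can multiply the iteration count several times, and that paper singles out agglomeration with guaranteed shape as the main open question for the approach.

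The difficulty is that nesting, bulk shape and surface area compete with each other. If each level is formed from the previous one alone, the interfaces can become fractal. For instance, grouping regular hexagons in sevens $\ell$ times multiplies the diameter by about $7^{\ell/2}$ and the perimeter by $3^\ell$, so the constant in the trace inequality grows like $(3/\sqrt7)^\ell$. Sorting the cells into the cubes of an octree keeps the interfaces flat. However, it leaves thin or disconnected pieces wherever a cube meets the boundary or meets cells of its own size. On a graded mesh this happens at every scale, and repairs that enlarge the interfaces by a fixed factor per level bring the fractal growth back.

In this work we solve the problem for all shape-regular meshes. We call a cell \emph{well shaped} if it is a John domain, the area of its boundary in any ball of radius $\rho$ is $O(\rho^{d-1})$, and its complement is thick. This class replaces the star-shaped cells and supports the same inequalities. Theorem~\ref{th:main} states that a nested hierarchy of uniformly well-shaped cells exists and can be computed in $O(N\log N)$ operations. The hypothesis on the domain is essentially necessary. A hierarchy ending with the single cell $\Omega$ exists if and only if $\Omega$ is itself well shaped. For perforated or slender domains with a thick complement, the existence of one well-shaped mesh at scale $H$ is enough for the algorithm to produce all levels up to that scale.

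The construction starts from the planes of a Cartesian hierarchy and repairs them from fine to coarse scales. A repair is accepted only if it removes several times more interface than it creates, and coarser planes are served first. This keeps the area of all future interfaces under control. It also forces a discrete isoperimetric inequality on each new cell, with a constant that does not depend on the ratio between levels. We then derive the John property of a cell from the isoperimetric inequalities of only two consecutive levels, so that constants do not accumulate along the hierarchy.

Several earlier results are related. Provably good mesh generation \cite{BEG}, optimal coarsening \cite{MTT} and auxiliary cluster-tree grids \cite{GWX} produce well-shaped meshes whose cells are not unions of the given fine cells. The dyadic cubes of Christ \cite{Christ} are nested and contain large balls, but their boundaries are thin only with a small exponent, which does not give a trace inequality. Friedrich \cite{Friedrich} decomposes planar domains into John domains with control of the total interface length, on one level and without a mesh. John subdomains are a hypothesis of the domain decomposition theory in \cite{DKW}. Our analysis borrows De Giorgi's density argument (see \cite{Maggi}) and the splitting along sparse cuts used in graph clustering \cite{KVV}. Lemma~\ref{lem:john} is a finite-resolution version of a theorem of David and Semmes \cite{DS}. We prove it by counting intersections with lines, in the spirit of \cite{CKN}.

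Sect.~\ref{sec:setting} defines well-shaped cells and states the assumption on the domain. Sect.~\ref{sec:tools} provides the inequalities on such cells and a criterion for the John property. The algorithm is given in Sect.~\ref{sec:algorithm}, one of its stages is analysed in Sect.~\ref{sec:stage}, and the main result is proved in Sect.~\ref{sec:shape}. Sect.~\ref{sec:applications} draws the consequences for discretisations and preconditioners, and Sect.~\ref{sec:conclusions} discusses what remains open.

\section{Fine mesh and well-shaped agglomerates}
\label{sec:setting}

Let $\T_h$ be a conforming mesh of $N$ simplices in $\R^d$, $d\ge2$. The interior $\Omega$ of the union of their closures is assumed connected. A fine cell $t$ has diameter $h_t$ and barycentre $x_t$, and a fine face $f$ has diameter $h_f$ and barycentre $x_f$. The mesh is shape-regular: the inradius of $t$ is at least $h_t/\gamma$. In particular, $h_t\le\gamma h_f$ for every face $f$ of $t$. We do not assume quasi-uniformity.

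An \emph{agglomerate} is a set of fine cells, identified with the interior of the union of their closures. It is \emph{compound} if it has more than one fine cell. We write $|\cdot|$ for both volume and surface area. For disjoint agglomerates $P$ and $P'$, we let $S(P)\doteq|\partial P|$, and we let $S(P,P')$ be the total area of their common faces. Agglomerates are \emph{neighbours} if $S(P,P')>0$. The \emph{depth} of a point in an agglomerate $T$ is $\delta_T(x)\doteq\dist(x,\R^d\setminus T)$.

\begin{definition}[Well-shaped cell]
\label{def:well}
An agglomerate $T$ is $\Lambda$-well shaped if the following hold.
\begin{enumerate}[label=(W\arabic*)]
\item \emph{John condition:} there is $z\in T$ such that every $x\in\overline T$ is joined to $z$ by a path $\xi$, parametrised by arc length from $x$, with $\delta_T(\xi(s))\ge s/\Lambda$.
\item \emph{Regular boundary:} $|\partial T\cap B(x,\rho)|\le\Lambda\rho^{d-1}$ for all $x$ and $\rho$.
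\item \emph{Thick complement:} $|B(x,\rho)\setminus T|\ge\rho^d/\Lambda$ for all $x\in\partial T$ and $\rho\le\diam T$.
\end{enumerate}
\end{definition}

Fine cells are well shaped with a constant depending on $d$ and $\gamma$. A Lipschitz domain is well shaped with a constant depending on its Lipschitz character. Condition (W1) implies that $T$ is connected and that $|T\cap B(x,\rho)|\ge c(d,\Lambda)\rho^d$ for $x\in\overline T$ and $\rho\le\diam T$.

We ask the domain to be regular only up to the scale $H_*$ at which coarsening is to stop.

\begin{assumption}[Domain]
\label{ass:domain}
There are $\Lambda\ge1$ and $0<H_*\le\diam\Omega$ such that:
\begin{enumerate}[label=(\roman*)]
\item $S(P)\le\Lambda\,S(P,\Omega\setminus P)$ for every agglomerate $P$ with $\diam P\le H_*$;
\item $|\partial\Omega\cap B(x,\rho)|\le\Lambda\rho^{d-1}$ for all $x$ and all $\rho\le H_*$;
\item $|B(x,\rho)\setminus\Omega|\ge\rho^d/\Lambda$ for all $x\in\partial\Omega$ and $\rho\le H_*$.
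\end{enumerate}
\end{assumption}

Corollary~\ref{cor:necessary} shows that (i) and (ii) are necessary for a well-shaped mesh of size $H_*$ to exist. The assumption does not restrict the number of holes of $\Omega$ or its aspect ratio.

\section{Analysis tools}
\label{sec:tools}

Let $d'\doteq d/(d-1)$. We use the Sobolev inequality $\|u\|_{L^{d'}(\R^d)}\lesssim|Du|(\R^d)$ for compactly supported $u\in BV(\R^d)$, its special case $|P|^{1/d'}\lesssim S(P)$, and the Poincar\'e and relative isoperimetric inequalities on balls \cite{Maggi}. For an agglomerate $T$ and $g\in BV(T)$, define
\[
\osc_T(g)\doteq\min_{\bar g\in\R}\int_{\partial T}|g-\bar g|.
\]
If $\bar g$ is the minimiser, the Sobolev inequality for $(g-\bar g)1_T$ bounds $\|g-\bar g\|_{L^{d'}(T)}$ by a multiple of $\osc_T(g)+|Dg|(T)$. Estimating $\bar g$ on a subset $E\subset T$ of positive volume, we obtain
\begin{equation}
\label{eq:anchor}
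\int_{\partial T}|g|\lesssim\Bigl(1+\frac{S(T)}{|E|^{1/d'}}\Bigr)\bigl(\osc_T(g)+|Dg|(T)+\|g\|_{L^{d'}(E)}\bigr).
\end{equation}

\subsection{Inequalities on well-shaped cells}

The following facts are standard. We denote by $\pi^q_T$ the $L^2(T)$-orthogonal projector onto the polynomials $\mathbb P^q$ of degree at most $q$.

\begin{lemma}
\label{lem:tools}
Let $T$ be $\Lambda$-well shaped, with diameter $H_T$. With constants depending only on $d$, $\Lambda$ and $q$,
\begin{align}
S(P)&\lesssim S(P,T\setminus P) &&\text{for agglomerates }P\subset T,\ |P|\le|T|/2,\label{eq:iso}\\
\|v\|_{L^2(\partial T)}^2&\lesssim H_T^{-1}\|v\|_{L^2(T)}^2+H_T|v|_{H^1(T)}^2&&\text{for }v\in H^1(T),\label{eq:trace}\\
|w|_{H^1(T)}&\lesssim H_T^{-1}\|w\|_{L^2(T)}&&\text{for }w\in\mathbb P^q,\label{eq:inverse}\\
|v-\pi_T^qv|_{H^m(T)}&\lesssim H_T^{k-m}|v|_{H^k(T)}&&\text{for }v\in H^k(T),\ 0\le m\le k\le q+1.\label{eq:approx}
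\end{align}
\end{lemma}

\begin{proof}
Let $\bar g$ be the mean of $g\in BV(T)$ over $B(z,\delta_T(z)/2)$. Apply the Poincar\'e inequality on a chain of balls along the path from $x$ to $z$. For almost every $x\in\partial T$ this gives
\[
|g(x)-\bar g|\lesssim\int_{\{y\in T:\ |x-y|\le C\delta_T(y)\}}\delta_T(y)^{1-d}\,d|Dg|(y).
\]
Integration in $x$ and (W2) yield $\int_{\partial T}|g-\bar g|\lesssim|Dg|(T)$. The choice $g=1_P$, $E=T\setminus P$ in \eqref{eq:anchor} proves \eqref{eq:iso}. The choice $g=v^2$, with $|\bar g|\lesssim H_T^{-d}\int_T|g|$, proves \eqref{eq:trace}.

The cell lies between two concentric balls of comparable radii, which gives \eqref{eq:inverse}. The $L^2$ Poincar\'e inequality holds on John domains \cite{Bojarski}. Iterating it gives \eqref{eq:approx} with $\pi_T^qv$ replaced by the polynomial of degree $k-1$ whose derivatives have the same means as those of $v$. We pass to $\pi_T^q$ by its $L^2$-stability and \eqref{eq:inverse}.
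\end{proof}

The divergence also has a right inverse on $H^1_0(T)^d$, and Korn's inequality holds, with constants controlled by the John constant \cite{ADM}.

\begin{corollary}
\label{cor:necessary}
Suppose that $\Omega$ can be partitioned into $\Lambda$-well-shaped agglomerates of diameter at least $H$. Then Assumption~\ref{ass:domain}(i)--(ii) hold with $H_*=cH$ and with $C$ in place of $\Lambda$, where $c$ and $C$ depend only on $d$ and $\Lambda$. In particular, a well-shaped $\Omega$ satisfies the whole assumption with $H_*\simeq\diam\Omega$.
\end{corollary}

\begin{proof}
If $\diam P\le cH$, then $|P\cap T|\le|T|/2$ for every cell $T$. Summing \eqref{eq:iso} over the cells gives (i). A cell that meets a ball of radius $\rho\le H$ occupies a fixed fraction of the doubled ball. There are thus boundedly many such cells, and (ii) follows from (W2).
\end{proof}

\subsection{A criterion for the John property}

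For a Lipschitz function $g$ on $\R^d$ and $\sigma>0$, let $|\nabla g|_\sigma(x)$ be the essential supremum of $|\nabla g|$ on $B(x,\sigma)$. The next lemma turns a trace inequality that is known only at resolution $\sigma$ into paths between points whose depth is large compared with $\sigma$.

\begin{lemma}
\label{lem:john}
Let $T$ be an agglomerate and $\sigma>0$. Suppose that, for some $K$,
\begin{enumerate}[label=(\alph*)]
\item for $\rho\le\diam T$, we have $|T\cap B(x,\rho)|\ge\rho^d/K$ if $x\in\overline T$, and $|B(x,\rho)\setminus T|\ge\rho^d/K$ if $x\in\partial T$;
\item $|\partial T\cap B(x,\rho)|\le K\rho^{d-1}$ for all $x$ and $\rho$;
\item $\osc_T(g)\le K\int_T|\nabla g|_\sigma$ for all Lipschitz functions $g$.
\end{enumerate}
Let $z$ be a deepest point of $T$. There is $J$, depending only on $d$ and $K$, such that $\delta_T(z)\ge\diam T/J$ and every $x$ with $\delta_T(x)\ge J\sigma$ is joined to $z$ by a path on which $\delta_T\ge\delta_T(x)/J$.
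\end{lemma}

\begin{proof}
Constants in this proof depend only on $d$ and $K$.

\emph{Step 1: interior and exterior balls.}
By (a) and the relative isoperimetric inequality, $|\partial T\cap B(y,s)|\gtrsim s^{d-1}$ for $y\in\partial T$ and $s\le\diam T$. By (b), an $s$-separated subset of $\partial T$ then has $O((\rho/s)^{d-1})$ points in any ball of radius $\rho\ge s$. The $s$-neighbourhood of $\partial T$ thus occupies a volume $O(s\rho^{d-1})$ of that ball. Comparing with (a), we find $\kappa\gtrsim1$ with the following property. For $\rho\le\diam T$, the ball $B(y,\rho)$ contains a ball of radius $\kappa\rho$ inside $T$ if $y\in\overline T$, and one outside $T$ if $y\in\partial T$. In particular, $\delta_T(z)\ge\kappa\diam T$.

Suppose that the claim on paths fails for some large $J$. Among the points where it fails, choose $x$ whose depth $\ell$ exceeds half the supremum of their depths. Set $s\doteq\ell/J\ge\sigma$. Let $Z$ be the union of the closed balls of radius $2s$ centred at a maximal $s$-separated subset of $\partial T$. Points outside $Z$ are at distance at least $s$ from $\partial T$. Let $U$ be the component of $\R^d\setminus Z$ that contains $x$. By the choice of $x$,
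\begin{equation}
\label{eq:U}
z\notin U\qquad\text{and}\qquad\delta_T\le2\ell\ \text{ on }U.
\end{equation}

\emph{Step 2: three components rarely meet.}
We consider the dyadic scales $\rho$ between $4s/\kappa$ and $\ell/C_b$. Here and below, $C_a$ and $C_b$ are large dimensional constants. There are $n\simeq\log J$ such scales. A cube $Q$ of the grid of side $\rho$, with centre $x_Q$, is called \emph{bad} if $B(x_Q,C_a\rho)$ contains three balls of radius $\kappa\rho/2$ that lie in three different components of $\R^d\setminus Z$. We claim that
\begin{equation}
\label{eq:packing}
\sum_\rho\ \sum_{Q\text{ bad},\ x_Q\in B(x,\rho')}\rho^{d-1}\lesssim(\rho')^{d-1}\qquad\text{for all }\rho'\ge\ell.
\end{equation}
Let $Q$ be bad, and let $k\gg C_a$ be a dimensional constant. One of the three components occupies at most a third of $B(x_Q,k\rho)$. Let $B$ be its ball, and let $y\in\frac12B$. If a segment issued from $y$ misses $Z$, it lies in that component. The directions in which the segment of length $2k\rho$ misses $Z$ therefore make up a fraction at most $\frac13(k/(k-C_a))^d\le\frac38$ of the sphere. Hence at least a quarter of the lines through $y$ meet $Z$ on both sides of $y$, within distance $2k\rho$.

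Call a bounded component of the intersection of a line with $\R^d\setminus Z$ a \emph{gap}. We have shown that the lines with a gap that meets $B$ and has length in $[\kappa\rho/2,4k\rho]$ have measure $\gtrsim\rho^{d-1}$, for the motion-invariant measure on lines. A given gap arises in this way from boundedly many pairs $(\rho,Q)$. The left-hand side of \eqref{eq:packing} is thus bounded by a multiple of the integral, over all lines, of the number of gaps inside $B(x,C\rho')$. On an oriented line, distinct gaps end on distinct balls of $Z$. There are $O((\rho'/s)^{d-1})$ relevant balls, and the lines meeting one of them have measure $O(s^{d-1})$. This proves \eqref{eq:packing}.

Let $R\ge1$ and $e(y)\doteq\exp(-|y-x|/(R\ell))$. We sum \eqref{eq:packing} over annuli of width $R\ell$ and select the best of the $n$ scales. For this scale $\rho$,
\begin{equation}
\label{eq:goodscale}
\sum_{Q\text{ bad}}\rho^{d-1}e(x_Q)\lesssim(R\ell)^{d-1}/n.
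\end{equation}

\emph{Step 3: a test function.}
For each cube $Q$ of side $\rho$, choose a ball $B_Q\subset T$ of radius $\kappa\rho$ within distance $\rho$ of a point of $\overline T$ nearest to $x_Q$. The ball $\frac12B_Q$ misses $Z$. Set $g_Q=1$ if it lies in $U$, and $g_Q=0$ otherwise. Let $g\doteq\sum_Qg_Q\varphi_Q$, where $\{\varphi_Q\}$ is a nonnegative partition of unity with $\operatorname{supp}\varphi_Q\subset2Q$ and $|\nabla\varphi_Q|\lesssim1/\rho$. By \eqref{eq:U} and $\rho\le\ell/C_b$, we have $g=1$ on $B(x,\ell/2)$, $g=0$ on $B(z,\delta_T(z)/2)$, and $g=0$ at points of $T$ deeper than $3\ell$.

Let $y\in T$, and suppose that $g$ is not constant on $B(y,\rho)$. Then two balls $\frac12B_Q$ near $y$ lie in different components. The segment between them meets $Z$, so a point of $\partial T$ is near $y$. The exterior ball of Step~1 at that point provides a third component. The cube containing $y$ is therefore bad. As $\sigma\le\rho$, the function $u\doteq ge$ satisfies, by \eqref{eq:goodscale},
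\[
I\doteq\int_T|\nabla u|_\sigma\lesssim\frac1{R\ell}\int_Tu+\frac{(R\ell)^{d-1}}n.
\]
Hypothesis (c) and \eqref{eq:anchor} with $E=B(z,\delta_T(z)/2)$ give $\int_{\partial T}u\lesssim I$, so that $|D(u1_T)|(\R^d)\lesssim I$.

The support of $u1_T$ is covered by balls of radius $4\ell$, centred on $\partial T$, with bounded overlap. By (a), $u1_T$ vanishes on a fixed fraction of each of them. The Poincar\'e inequality on these balls yields
\[
\int_Tu\lesssim\ell I\lesssim\frac1R\int_Tu+\frac{R^{d-1}\ell^d}n.
\]
We fix $R$ so that the first term is absorbed. Since $\int_Tu\gtrsim\ell^d$, we conclude that $n\lesssim1$. This bounds $J$.
\end{proof}

\section{The agglomeration algorithm}
\label{sec:algorithm}

The algorithm has three small parameters $\theta$, $c_0$, $\eta$ and a large integer parameter $M$. They are fixed in the analysis, in terms of $d$, $\gamma$ and $\Lambda$ only. The scales are
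\[
H_j\doteq M^{j-L}H_*,\qquad r_j\doteq\theta H_j,
\]
where $L\ge0$ is the smallest integer for which $H_0\le\min_th_t$. We set $\T_0\doteq\T_h$. Stage $j=1,\dots,L$ builds $\T_j$ by merging cells of $\T_{j-1}$, which we call the \emph{atoms} of the stage. The atoms contained in $T\in\T_j$ are its \emph{children}. Every cell $a$ has a reference point $z_a$, the barycentre of one of its fine cells.

\subsection{Planes and signs}

We consider the planes $\Pi=\{x_i=\tau\}$, with $1\le i\le d$ and $\tau\in H_1\mathbb Z$, that meet a fixed cube containing $\overline\Omega$. The \emph{level} of $\Pi$ is the largest $j\le L$ with $\tau\in H_j\mathbb Z$. We order the planes by decreasing level, breaking ties in a fixed way, and speak accordingly of earlier and later planes.

Each fine cell carries one sign per plane. Its \emph{initial} sign is $+$ if the $i$th coordinate of $x_t$ is at least $\tau$, and $-$ otherwise. The algorithm modifies these signs. During stage $j$, the signs of planes of level at least $j$ are constant on each atom.

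We denote by $\Sigma_\Pi$ the set of interior fine faces for which $\Pi$ is the earliest plane whose sign differs on the two sides. An agglomerate $P$ is \emph{$\Pi$-homogeneous} if the signs of $\Pi$ and of all earlier planes are constant on it. In that case we define
\begin{itemize}
\item $\alpha_\Pi(P)$, the area of the faces of $\partial P$ that belong to $\Sigma_\Pi$;
\item $\nu_\Pi(P)$, the area of the faces of $\partial P\cap\Omega$ across which neither the sign of $\Pi$ nor any earlier sign changes.
\end{itemize}
Reversing the sign of $\Pi$ on $P$ removes the first group of faces from $\Sigma_\Pi$ and adds the second. It does not affect $\Sigma_{\Pi'}$ for earlier planes $\Pi'$.

\subsection{One stage}

An atom is \emph{active} at stage $j$ if it is compound, or if it is a fine cell with $h_t\le r_j$. A union of active atoms is \emph{local} if their reference points lie in a ball of radius $r_j$. A union of atoms is \emph{thick} if its volume exceeds $c_0H_j^d$, and \emph{thin} otherwise.

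\emph{Step 1: flips.} Go through the planes of level at least $j$ in order. For each plane $\Pi$, as long as there is a local $\Pi$-homogeneous set $P$ with
\begin{equation}
\label{eq:flip}
\alpha_\Pi(P)>4\,\nu_\Pi(P),
\end{equation}
reverse the sign of $\Pi$ on $P$. Each flip decreases the area of $\Sigma_\Pi$, so this terminates.

\emph{Step 2: splitting.} A \emph{class} is a maximal set of atoms that is connected through neighbours and has the same signs for all planes of level at least $j$. Among the partitions of a class into thick unions of atoms $T_1,\dots,T_k$, choose one that minimises
\begin{equation}
\label{eq:split}
\sum_{m<m'}S(T_m,T_{m'})-\eta H_j^{d-1}k.
\end{equation}
The parts obtained from all classes form $\T_j$. Lemma~\ref{lem:thin} shows that every class is thick, so an admissible partition exists.

\section{Analysis of one stage}
\label{sec:stage}

In this section, hidden constants and the constants $c$, $C$, $c_*$, $A$, $D$, $C_1$ depend only on $d$, $\gamma$ and $\Lambda$. They are independent of the parameters. We will take $c_0=(c_*\theta)^d$ and $\eta=c\,c_0^2$. The number $\theta$ is then chosen small, and $M$ is chosen last. We prove the following statements by induction on $j$.

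\begin{enumerate}[label=(H\arabic*)]
\item Every cell of $\T_j$ has volume larger than $c_0H_j^d$. Every compound cell has diameter at most $DH_j$.
\item For every cube $Q$ of side $H_j$, the compound cells $T\in\T_j$ with $z_T\in Q$ satisfy $\sum_TS(T)\le AH_j^{d-1}$.
\item After stage $j$, if the sign of a plane $\Pi$ of level at least $j$ on a fine cell $t$ is not the initial one, then $\dist(x_t,\Pi)\le H_j/8$.
\item If $T\in\T_j$ and $P$ is a union of children of $T$ with $|P|\le|T|/2$, then $S(P)\le C_2\,S(P,T\setminus P)$. The constant $C_2$ may depend on $\theta$, but not on $M$ or $j$.
\end{enumerate}

For $j=0$, (H1) holds if $c_*$ is small, and the other statements are trivial. Let $j\ge1$ and assume them for all previous stages. We write $H=H_j$ and $r=r_j$.

We take $M\ge D/\theta$. Active atoms then have diameter at most $r$, and local sets have diameter at most $4r\le H_*$. The two fine cells at a face of an active atom have diameter at most $\gamma r$. By (H1), (H2) and shape regularity, any two neighbouring atoms $a$ and $b$ satisfy
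\begin{equation}
\label{eq:atoms}
S(a)\diam a\lesssim\theta^{-d}|a|,\qquad\diam b\lesssim\theta^{-1}\diam a.
\end{equation}

\subsection{Area and position of the interfaces}

\begin{lemma}[Area]
\label{lem:area}
At any moment of stage $j$, consider the faces with $h_f\le DH$ across which the sign of some plane of level at least $j$ changes. Those that meet a given ball $B(x_0,H)$ have total area $\lesssim H^{d-1}$.
\end{lemma}

\begin{proof}
Only planes of level at least $j$ are considered in this proof. Let $w(s)\doteq4^{\min(1,(2-s)_+)}$ and
\[
W_\Pi(x)\doteq e^{-|x-x_0|/H}\prod_{\Pi'\text{ later than }\Pi}w\bigl(\dist(x,\Pi')/H\bigr),
\qquad
\Phi\doteq\sum_\Pi\ \sum_{f\in\Sigma_\Pi,\ h_f\le DH}|f|\,W_\Pi(x_f).
\]
At each point, at most $4d$ factors of the product differ from $1$. Hence $W_\Pi(x)\simeq e^{-|x-x_0|/H}$, and $\log W_\Pi$ is Lipschitz with constant $C/H$. It suffices to show that $\Phi\lesssim H^{d-1}$ for the initial signs, and that no flip of stages $1,\dots,j$ increases $\Phi$.

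Suppose that the initial signs of $\Pi$ differ on the cells $t$, $t'$ sharing $f$. The broken line $x_t\,x_f\,x_{t'}$ meets $\Pi$, and it stays at distance $\gtrsim h_f$ from the boundary of $\omega_f\doteq t\cup f\cup t'$. Thus $|f|\lesssim|\Pi\cap\omega_f|$. The sets $\omega_f$ have bounded overlap, so initially $\Phi\lesssim\sum_\Pi\int_\Pi e^{-|x-x_0|/H}\lesssim H^{d-1}$.

Flips of planes of level below $j$ do not affect $\Phi$. Consider a flip of $\Pi$ on $P$ at a stage $i\le j$, and let $\mu\doteq\inf_PW_\Pi$. For small $\theta$ we have $W_\Pi\le2\mu$ on $\overline P$. The faces that enter $\Sigma_\Pi$ increase $\Phi$ by at most $2\mu\nu_\Pi(P)$.

A face $f$ that leaves $\Sigma_\Pi$ either drops out of the sum or enters $\Sigma_{\Pi'}$ for a later plane $\Pi'$. That plane has not yet been treated in stage $i$. By (H3) for stage $i-1$, $\dist(x_f,\Pi')\le H_{i-1}/8+\gamma r_i\le H$, and so $W_{\Pi'}(x_f)\le W_\Pi(x_f)/4$. The total change of $\Phi$ is at most $\mu\bigl(2\nu_\Pi(P)-\frac34\alpha_\Pi(P)\bigr)$, which is negative by \eqref{eq:flip}.
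\end{proof}

\begin{lemma}[Growth]
\label{lem:growth}
Let $F$ be a union of atoms and let $a$ be one of them. Let $P_\rho$ be the union of the atoms $b\subset F$ with $|z_b-z_a|<\rho$. If $S(P_\rho)\le K\,S(P_\rho,F\setminus P_\rho)$ for $0<\rho\le\rho_0$, then $|P_{\rho_0}|\gtrsim(\theta^{d+1}/K)^d\rho_0^d$.
\end{lemma}

\begin{proof}
Two neighbours $b$, $b'$ are separated by $P_\rho$ for a set of radii of length at most $\diam b+\diam b'$. We average the hypothesis over the radii in $(\rho/2,\rho)$ and use \eqref{eq:atoms}:
\[
|P_{\rho/2}|^{1/d'}\lesssim\frac K{\theta\rho}\sum_{b\subset P_\rho}S(b)\diam b\lesssim\frac{K}{\theta^{d+1}}\,\frac{|P_\rho|}\rho.
\]
With $v(\rho)\doteq|P_\rho|/\rho^d$ and $K'\doteq CK\theta^{-d-1}$, this reads $v(\rho/2)\le(K'v(\rho))^{d'}$. If $v(\rho_0)<(K')^{-d}$, then the sequence $v(2^{-k}\rho_0)$ is decreasing. This is impossible, because $|P_\rho|\ge|a|>0$ for all $\rho>0$.
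\end{proof}

\begin{lemma}[Position]
\label{lem:position}
If $\theta$ is small enough, (H3) holds for stage $j$. Moreover, once $\Pi$ has been treated, every local $\Pi$-homogeneous set $P$ satisfies
\begin{equation}
\label{eq:terminal}
S(P)\lesssim\nu_\Pi(P).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the planes, in their order. Suppose that (H3) holds for all planes before $\Pi$, and let $P$ be local and $\Pi$-homogeneous. An earlier plane $\Pi'$ with $\alpha_{\Pi'}(P)>0$ passes within $H/8+\gamma r\le H/4$ of $P$. There is at most one such plane in each direction. Each of them satisfies $\alpha_{\Pi'}(P)\le4\nu_{\Pi'}(P)$, because its treatment has ended and later flips change neither side of this inequality.

Now $\alpha_{\Pi'}(P)+\nu_{\Pi'}(P)$ is the value of $\nu$ for the plane preceding $\Pi'$, or $S(P,\Omega\setminus P)$ if $\Pi'$ is the first plane. With Assumption~\ref{ass:domain}(i), we obtain
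\begin{equation}
\label{eq:during}
S(P)\le\Lambda\,S(P,\Omega\setminus P)\le5^d\Lambda\bigl(\alpha_\Pi(P)+\nu_\Pi(P)\bigr)
\end{equation}
throughout the treatment of $\Pi$. At its end $\alpha_\Pi(P)\le4\nu_\Pi(P)$, which gives \eqref{eq:terminal}.

Suppose that the treatment of $\Pi$ ends with a changed sign on an atom $a$ with $\dist(z_a,\Pi)\ge H/10$. Let $F$ be the union of the atoms that have the same signs as $a$ for $\Pi$ and all earlier planes, and define $P_\rho$ as in Lemma~\ref{lem:growth}. By (H3) for stage $j-1$, every atom of $P_r$ started the stage with its initial sign for $\Pi$, and it now has the opposite one. All these atoms have been flipped, and in particular they are active. So \eqref{eq:terminal} applies to $P_\rho$ for $\rho\le r$, and Lemma~\ref{lem:growth} gives
\begin{equation}
\label{eq:lower}
|P_r|\gtrsim\theta^{d(d+1)}r^d.
\end{equation}

For an upper bound, let $\psi(x)\doteq e^{-|x-z_a|/(8r)}$, which varies by a factor less than $2$ on a local set. Let $\Psi$ be the sum of $|f|\psi(x_f)$ over the faces of active atoms that belong to $\Sigma_\Pi$. When the treatment of $\Pi$ begins, these faces lie within $H_{j-1}/8+\gamma r\le H/20$ of $\Pi$. They are thus at distance at least $H/20$ from $z_a$, and Lemma~\ref{lem:area} gives $\Psi\lesssim e^{-1/(160\theta)}H^{d-1}$.

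A flip on $P$ decreases $\Psi$ by at least $\frac12\alpha_\Pi(P)\inf_P\psi$. By \eqref{eq:during} and \eqref{eq:flip}, we also have $|P|\lesssim rS(P)\lesssim r\alpha_\Pi(P)$. The decrease is therefore $\gtrsim r^{-1}\int_P\psi$. Summing over all flips and using $\psi\ge1/2$ on $P_r$, we find
\[
|P_r|\lesssim r\,e^{-1/(160\theta)}H^{d-1}.
\]
Since $r=\theta H$, this contradicts \eqref{eq:lower} for small $\theta$. Changed atoms thus have $\dist(z_a,\Pi)<H/10$, and their fine cells lie within $H/10+r\le H/8$ of $\Pi$.
\end{proof}

\subsection{Isoperimetry of the new cells}

In the next lemma, the constant $C_1$ and the admissible size of $c_0$ must not be degraded by the volume bound of the previous level. For this reason we cannot use \eqref{eq:atoms}.

\begin{lemma}[Thin sets]
\label{lem:thin}
If $c_*$ is small enough and $M$ is large enough, every thin union of atoms $P$ in a class $F$ satisfies $S(P)\le C_1S(P,F\setminus P)$. In particular, every class is thick.
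\end{lemma}

\begin{proof}
An inactive atom has volume $\gtrsim r^d$, so it is thick when $c_*$ is small. All atoms of $P$ are therefore active. Sort them by their reference points into the cubes of a randomly translated grid of side $r/\sqrt d$. This divides $P$ into local sets, to which \eqref{eq:terminal} applies with the last plane of the stage. Two neighbours $a$, $b$ are separated with probability $\lesssim(\diam a+\diam b)/r$. Summing over the local sets and taking expectations gives
\begin{equation}
\label{eq:localise}
S(P)\lesssim S(P,F\setminus P)+\frac1r\sum_{a\subset P}S(a)\diam a.
\end{equation}

The atoms that are fine cells contribute $O(|P|)$ to the sum. We group the compound atoms by the cube $Q$ of a grid of side $H_{j-1}$ that contains their reference point. By (H1) and (H2), each nonempty group contributes at most $ADH_{j-1}^d$. It lies in the ball $B$ of radius $(D+\sqrt d)H_{j-1}$ about the centre of $Q$. Either $|P\cap B|\ge|B|/2$, or the relative isoperimetric inequality gives $|\partial P\cap B|\gtrsim c_0^{1/d'}H_{j-1}^{d-1}$. The balls $B$ have bounded overlap, so
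\[
\sum_{a\subset P}S(a)\diam a\lesssim|P|+c_0^{-1/d'}H_{j-1}S(P).
\]
As $P$ is thin, $|P|\lesssim|P|^{1/d}S(P)\le c_*r\,S(P)$. Substituting in \eqref{eq:localise},
\[
S(P)\lesssim S(P,F\setminus P)+\Bigl(c_*+\frac1{c_0^{1/d'}\theta M}\Bigr)S(P).
\]
The last term is absorbed for the stated choices. Finally, a thin class would satisfy $S(F)\le0$, which is impossible.
\end{proof}

\begin{lemma}
\label{lem:induction}
Statements (H1), (H2) and (H4) hold for stage $j$.
\end{lemma}

\begin{proof}
The cells of $\T_j$ are thick by construction. By (H3), the barycentres of two fine cells in one class differ by at most $5H/4$ in each coordinate. Otherwise a plane between them would give them different signs. Each fine cell $t$ contains a ball of radius $\gtrsim h_t$ about $x_t$, and this ball contains no other barycentre. A compound class therefore has diameter at most $DH$, with $D$ depending only on $d$ and $\gamma$. This proves (H1).

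A compound class $F$ is split into at most $k_0\doteq C/c_0$ parts. Let $X$ be the total area between them. Comparison with the trivial partition in \eqref{eq:split} gives
\begin{equation}
\label{eq:cut}
X\le\eta(k-1)H^{d-1}\le\eta k_0H^{d-1}.
\end{equation}
A face of a compound cell lies on $\partial\Omega$, carries a change of sign, or separates two parts of a class. Near a cube of side $H$, faces of the first kind have area $\lesssim H^{d-1}$ by Assumption~\ref{ass:domain}(ii), and so do faces of the second kind by Lemma~\ref{lem:area}. The classes concerned have $O(1/c_0)$ parts in total. As $\eta\le c_0$, the first bound in \eqref{eq:cut} gives the same estimate for the third kind. This proves (H2), with $A$ independent of the parameters.

For (H4), let $T$ be a part of a compound class $F$, and write $T=P\cup P'$ with $0<|P|\le|P'|$. There are three cases.

If $P$ is thin and $P'$ is thick, moving $P$ to another part $T'$ of $F$ gives an admissible partition. Minimality implies $S(P,T')\le S(P,P')$. Hence $S(P,F\setminus P)\le k_0S(P,P')$, and Lemma~\ref{lem:thin} gives $S(P)\le C_1k_0S(P,P')$.

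If both sets are thick, separating them is admissible, so $S(P,P')\ge\eta H^{d-1}$.

If both sets are thin, Lemma~\ref{lem:thin} gives
\[
c_0H^{d-1}\le|T|^{1/d'}\lesssim S(P)+S(P')\lesssim S(P,P')+X.
\]
For $\eta=c\,c_0^2$ with $c$ small, \eqref{eq:cut} allows us to absorb $X$, and again $S(P,P')\ge\eta H^{d-1}$.

In the last two cases, $S(P)\le S(T)+S(P,P')\le(A/\eta+1)S(P,P')$.
\end{proof}

\section{Shape of the agglomerates}
\label{sec:shape}

The parameters $\theta$, $c_0$ and $\eta$ are now fixed, and (H1)--(H4) hold on all levels for every sufficiently large $M$. Until the main theorem, hidden constants may depend on these three parameters, but \emph{not on $M$}. We verify the hypotheses of Lemma~\ref{lem:john} with $K$ independent of $M$, at a resolution two levels below the cell. A large $M$ then makes this resolution fine enough to join the centres of the children to the centre of the cell.

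\subsection{Density, trace and boundary estimates}

By (H1), (H2) and \eqref{eq:atoms}, neighbours in $\T_j$ have comparable diameters, and every cell satisfies $|T|\simeq(\diam T)^d$ and $S(T)\simeq(\diam T)^{d-1}$.

\begin{lemma}
\label{lem:density}
Every $T\in\T_j$ satisfies hypothesis (a) of Lemma~\ref{lem:john} with $K\lesssim1$.
\end{lemma}

\begin{proof}
Let $\rho\le\diam T$ and $x\in\overline t$, where $t\subset T$ is a fine cell. It suffices to prove $|T\cap B(x,3\rho)|\gtrsim\rho^d$. This is clear if $\rho\le h_t$. Otherwise, let $T'\in\T_i$ be the first ancestor of $t$ with diameter at least $\rho$, and let $a$ be its child containing $t$. Then $T'\subset T$ is compound and $\diam a<\rho\le DH_i$.

Define $P_\rho$ as in Lemma~\ref{lem:growth}, with $F=T'$. If $|P_\rho|>|T'|/2$, then $|P_\rho|\gtrsim\rho^d$ by (H1). If not, the same bound follows from (H4) and Lemma~\ref{lem:growth}. If all atoms in $P_\rho$ have diameter at most $\rho$, then $P_\rho\subset B(x,3\rho)$ and we are done. Suppose that one of them is larger. If it is a fine cell, it occupies a volume $\gtrsim\rho^d$ of $B(x,3\rho)$. If it is compound, then $\rho<DH_{i-1}$, and $a$ itself has volume $\gtrsim\rho^d$.

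A point of $\partial T$ lies on $\partial\Omega$ or on the boundary of a neighbour of $T$. For compound $T$, the exterior bound follows in the first case from Assumption~\ref{ass:domain}(iii), and in the second from the interior bound for that neighbour. For a fine cell it follows from convexity.
\end{proof}

\begin{lemma}
\label{lem:osc}
Let $T\in\T_j$, and let $\sigma=DH_{j-1}$ or $\sigma=DH_{j-2}$. Then $\osc_T(g)\lesssim\int_T|\nabla g|_\sigma$ for all Lipschitz functions $g$.
\end{lemma}

\begin{proof}
For each child $a$ of $T$, let $g_a$ be a minimiser in the definition of $\osc_a(g)$. Let $\bar g$ be a median, with respect to volume, of the function equal to $g_a$ on $a$. We apply (H4) to its superlevel sets above $\bar g$ and its sublevel sets below $\bar g$, and integrate over the threshold:
\[
\sum_a|\partial a\cap\partial T|\,|g_a-\bar g|\le C_2\sum_{\{a,b\}}S(a,b)|g_a-g_b|\le C_2\sum_a\osc_a(g).
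\]
The last step uses the continuity of $g$ across the faces. Therefore
\begin{equation}
\label{eq:recursion}
\osc_T(g)\le(1+C_2)\sum_a\osc_a(g).
\end{equation}
We apply \eqref{eq:recursion} once or twice, according to the value of $\sigma$, stopping earlier if we reach $\T_0$. Each resulting cell $b$ is a fine cell or has diameter at most $\sigma$. In the first case $\osc_b(g)\lesssim\int_b|\nabla g|$. In the second case
\[
\osc_b(g)\le S(b)\diam b\,\inf_b|\nabla g|_\sigma\lesssim\int_b|\nabla g|_\sigma.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:regular}
Every $T\in\T_j$ satisfies $|\partial T\cap B(x,\rho)|\lesssim\rho^{d-1}$ for all $x$ and $\rho$.
\end{lemma}

\begin{proof}
We may assume that $T$ is compound and, by (H2), that $\rho<H_j$. Let $i\ge0$ be the smallest level with $\rho<H_i$. The set $\partial T$ is contained in the union of the boundaries of the cells of $\T_i$. These cells have diameter $\gtrsim\rho$, so by Lemma~\ref{lem:density} boundedly many of them meet $B(x,\rho)$. It suffices to estimate the boundary of one such cell $T'$, and we may again assume it compound. Then $i\ge1$ and $\rho\ge H_{i-1}$.

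The function $g(y)\doteq(2\rho-|y-x|)_+$ satisfies $\int|\nabla g|_{DH_{i-1}}\lesssim\rho^d$ and $\|g\|_{L^{d'}}\lesssim\rho^d$. Lemma~\ref{lem:osc} and \eqref{eq:anchor} with $E=T'$ give $\rho\,|\partial T'\cap B(x,\rho)|\le\int_{\partial T'}g\lesssim\rho^d$.
\end{proof}

\subsection{Main result}

Costs are counted in arithmetic operations on real numbers, including comparisons and the floor function. The mesh is given with its adjacency lists, and $\gamma$, $\Lambda$, $H_*$ are part of the input.

\begin{theorem}
\label{th:main}
Let $\T_h$ be a shape-regular mesh with $N$ cells that satisfies Assumption~\ref{ass:domain}. The parameters can be chosen in terms of $d$, $\gamma$ and $\Lambda$ so that the algorithm returns nested partitions $\T_0=\T_h,\T_1,\dots,\T_L$ of $\Omega$ with the following properties. All constants depend only on $d$, $\gamma$ and $\Lambda$.
\begin{enumerate}[label=(\roman*)]
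\item There is $\Lambda'$ such that every cell of every level is $\Lambda'$-well shaped.
\item For $T\in\T_j$ and every fine cell $t\subset T$, we have $\diam T\simeq\max(H_j,h_t)$. Neighbours have comparable diameters, and every cell has boundedly many neighbours and children.
\item The hierarchy, stored as a forest with fewer than $2N$ distinct cells, is computed in $O(N\log N)$ operations.
\end{enumerate}
If $\Omega$ is well shaped and $H_*\simeq\diam\Omega$, these properties persist when the level $\{\Omega\}$ is appended.
\end{theorem}

\begin{proof}
(i) Conditions (W2) and (W3) are Lemmas~\ref{lem:regular} and~\ref{lem:density}. Together with Lemma~\ref{lem:osc}, they show that Lemma~\ref{lem:john} applies to every $T\in\T_i$ with $\sigma=DH_{i-2}$, and with $J$ independent of $M$. By that lemma and (H1), a deepest point of a cell of $\T_{i-1}$ has depth at least $c_1H_{i-1}$, where $c_1$ is also independent of $M$. We now fix $M$, subject to the previous requirements and to $c_1M\ge JD$. From here on, constants may depend on $M$.

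Let $T\in\T_j$ and $x\in\overline t$, with $t\subset T$ a fine cell. Let $t=T_0\subset T_1\subset\dots\subset T_j=T$ be the ancestors of $t$, and let $y_i$ be a fixed deepest point of $T_i$. The segment from $x$ to $y_0$ satisfies the John condition in $t$. If $T_i\ne T_{i-1}$, then $T_i$ is compound and
\[
\delta_{T_i}(y_{i-1})\ge c_1H_{i-1}\ge JDH_{i-2}.
\]
Lemma~\ref{lem:john} joins $y_{i-1}$ to $y_i$ by a path of depth at least $c_1H_{i-1}/J$ in $T_i$. Since $\diam T_i\le DH_i$, we can replace it by a polygonal path through a finite net, with depth $\gtrsim H_i$ and length $\lesssim H_i$.

We concatenate these paths. On the $i$th one, the length travelled from $x$ is $\lesssim h_t+H_1+\dots+H_i\lesssim H_i$, and the depth in $T$ is $\gtrsim H_i$. This is (W1) with $z=y_j$.

(ii) The size estimate is (H1), and neighbours are comparable by \eqref{eq:atoms}. The numbers of neighbours and children are then bounded by comparing volumes. The same comparison bounds the number of cells in $\T_L$ when $H_*\simeq\diam\Omega$, which gives the last assertion of the theorem.

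(iii) Only atoms of diameter at most $DH_j$ can be flipped or merged at stage $j$. Let $n_j$ be their number. By (H1), a cell belongs to this group for boundedly many stages before it is merged. A forest with $N$ leaves has fewer than $2N$ distinct cells, so $\sum_jn_j\lesssim N$. The mesh is connected and neighbouring fine cells have comparable sizes, whence $L\lesssim N$. After sorting the fine cells by diameter, it suffices to carry out stage $j$ in $O(1+n_j\log N)$ operations.

For each atom we store its volume, its reference point, the areas shared with its neighbours, and the signs that differ from the initial ones. By (H3), this is a bounded amount of data between the treatments of two planes. At the start of the stage, each active atom has faces in $\Sigma_\Pi$ for boundedly many planes, all of them near it. We list these planes, find their levels by bisection, and sort them.

The quantities $\alpha_\Pi$ and $\nu_\Pi$ are additive over the connected components of $P$, so it suffices to test connected sets in \eqref{eq:flip}. Local sets have boundedly many atoms. All connected local sets through a given atom can thus be tested in bounded time. We test them first at the active atoms along $\Sigma_\Pi$, and after each flip near the flipped set. By \eqref{eq:during} and (H1), each flip reduces the area of $\Sigma_\Pi$ on the faces of active atoms by $\gtrsim H_j^{d-1}$. The stage therefore has $O(n_j)$ flips. Finally, classes have boundedly many atoms, so each minimisation in \eqref{eq:split} takes bounded time.
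\end{proof}

\begin{remark}[Sharpness]
A hierarchy of well-shaped cells that ends with $\{\Omega\}$ requires $\Omega$ to be well shaped. By Corollary~\ref{cor:necessary} and Theorem~\ref{th:main}, nothing else is required, whatever the shape-regular mesh. More generally, suppose that Assumption~\ref{ass:domain}(iii) holds up to the scale $H$, and that some partition into well-shaped agglomerates of diameter at least $H$ exists. Then the theorem applies with $H_*\simeq H$, and the algorithm does not need to know that partition.
\end{remark}

\section{Coarse discretisations and preconditioners}
\label{sec:applications}

One hierarchy provides well-shaped meshes of every prescribed size, including graded ones.

\begin{corollary}[Prescribed size]
\label{cor:size}
In the setting of Theorem~\ref{th:main}, let $\mathfrak h$ be a $1$-Lipschitz function on $\overline\Omega$ with $h_t\le\mathfrak h\le H_*$ on each fine cell $t$. Let $\T_{\mathfrak h}$ consist of the maximal cells of the hierarchy with $\diam T\le\inf_T\mathfrak h$. This is a partition of $\Omega$ into $\Lambda'$-well-shaped cells, with $\diam T\simeq\mathfrak h$ on $T$. Up to a constant factor, it has the least number of cells among all partitions with $\diam T\le\inf_T\mathfrak h$. Ordered size functions give nested meshes.
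\end{corollary}

\begin{proof}
Every fine cell satisfies the size constraint, so the maximal cells form a partition, and nesting is immediate. If a maximal cell $T$ belongs to $\T_L$, then $\diam T\gtrsim H_*\ge\mathfrak h$. Otherwise its first strictly larger ancestor $\hat T$ violates the constraint, and $\sup_T\mathfrak h\le2\diam\hat T\lesssim\diam T$. It follows that $\int_T\mathfrak h^{-d}\gtrsim1$ for each $T\in\T_{\mathfrak h}$. On the other hand, every set satisfying the constraint has $\int_T\mathfrak h^{-d}\lesssim1$.
\end{proof}

Consider the symmetric interior penalty method of degree $q\ge1$ on $\T_{\mathfrak h}$ for the Poisson problem with homogeneous Dirichlet data. The penalty on an interface $F$ is $\varsigma/H_F$, where $H_F$ is the mean diameter of the adjacent cells. Let $\|\cdot\|_{\rm dg}$ be the associated energy norm. The preconditioner of \cite{BM} for a conforming Lagrange discretisation on $\T_h$ adds this coarse problem, transferred by nodal averaging, to a point-Jacobi or vertex-star smoother.

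\begin{corollary}
\label{cor:dg}
There is $\varsigma_0$, depending only on $d$, $\gamma$, $\Lambda$ and $q$, such that the following hold for $\varsigma\ge\varsigma_0$.
\begin{enumerate}[label=(\roman*)]
\item The method is coercive. If the exact solution $u$ lies in $H^{q+1}(\Omega)$, the discrete solution $u_{\mathfrak h}$ satisfies
\[
\|u-u_{\mathfrak h}\|_{\rm dg}^2\lesssim\varsigma\sum_{T\in\T_{\mathfrak h}}(\diam T)^{2q}|u|_{H^{q+1}(T)}^2.
\]
\item Let $\Omega$ be Lipschitz, $d\in\{2,3\}$, $\T_h$ quasi-uniform of size $h$, and $\mathfrak h=H$ constant. With an exact coarse solve, the additive preconditioner of \cite{BM} has condition number $O((H/h)^3)$ for fixed $\varsigma$, and $O((H/h)^2)$ for $\varsigma\simeq H/h$. No hypothesis on the coarse mesh is needed.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:trace} and \eqref{eq:inverse}, $\diam T\,\|\nabla w\|_{L^2(\partial T)}^2\lesssim\|\nabla w\|_{L^2(T)}^2$ for $w\in\mathbb P^q$. Neighbours have comparable diameters, so Young's inequality gives coercivity and continuity for $\varsigma\ge\varsigma_0$. Consistency reduces the error to that of the projectors $\pi_T^q$, in the cells and on their boundaries, as in \cite[Chapter 4]{DE}. These terms are bounded by \eqref{eq:approx} and \eqref{eq:trace}, which proves (i).

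The bounds in (ii) are proved in \cite[Theorem 6.7 and Remark 6.8]{BM} for star-shaped agglomerates. That proof uses the coarse mesh only through the relation $\diam T\simeq H$, the coercivity and continuity just established, and the inequalities \eqref{eq:trace}--\eqref{eq:approx}. All of these hold on $\T_{\mathfrak h}$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Every shape-regular mesh of a well-shaped domain has a nested hierarchy of uniformly well-shaped agglomerated meshes, and such a hierarchy can be computed from the fine mesh alone in $O(N\log N)$ operations. This answers the question raised in \cite{BM}, with John domains with regular boundary in place of star-shaped cells. The inequalities on which polytopal analysis rests become properties of the output of an algorithm, at every level and for every grading.

The result is theoretical. The parameters supplied by the proof are very conservative, the local searches are exhaustive, and we have not implemented the method. Both local steps concern cuts in small weighted graphs, and it would be useful to know how well fast cut heuristics perform in their place. The cells need not be star-shaped or simply connected, so analyses that use these properties directly have to be revisited. Finally, the thickness condition on the complement excludes cracks, unless the domain is first divided into well-shaped subdomains.

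\end{document}
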